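\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[subsection]
\newtheorem{rem}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}
\theoremstyle{plain}
\newtheorem*{que}{Question}
\newtheorem*{thmintr}{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal O}

\title[Large simple factors of Drinfeld modular Jacobians]{Large Simple Factors of Drinfeld Modular Jacobians in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Drinfeld modular curves, Hecke fields, Maeda's conjecture}
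\subjclass[2020]{11G09, 11G18, 11F33}

\begin{document}

\begin{abstract}
Conjectures of Maeda type predict that the Jacobian of a modular curve of prime level usually has a simple factor whose dimension is a positive proportion of the genus. We prove that such factors exist for Drinfeld modular curves in every odd characteristic $p$. For each power $q$ of $p$ we find a cubic prime $P\in\F_q[T]$ such that the $q$-dimensional Jacobian $J_0(P)$ has a simple factor of dimension at least $c_pq$, with an explicit $c_p>0$. To do this we determine the decomposition of $2$ in all Hecke fields of cubic prime level, in terms of the rational points of two elliptic curves. We also obtain bounds over prime fields and bounds for the number of simple factors.
\end{abstract}
\maketitle

\section*{Introduction}

Up to isogeny, the Jacobian of a modular curve of prime level is a product of simple abelian varieties, one for each Galois orbit of newforms. The dimension of a factor is the degree of the field generated by the Hecke eigenvalues. Computations suggest that these fields are usually about as large as the Atkin--Lehner operators allow. The prototype of this expectation is Maeda's conjecture \cite{HM}. For the version in which the level varies we refer to \cite{LS}.

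Let us describe the first non-trivial case over a function field. Let $P\in \F_q[T]$ be a monic irreducible polynomial and let $J_0(P)$ be the Jacobian of the Drinfeld modular curve $X_0(P)$ over $\F_q(T)$. It is zero if $\deg P\le 2$, and it has dimension $q$ if $\deg P=3$. In the latter case the newforms correspond to local systems of rank two on the projective line with unipotent monodromy at four points, namely $\infty$ and the roots of $P$. Gekeler \cite{Ge1} computed Hecke operators in cubic level. Kontsevich (\S 0.1 in \cite{Ko}) did so for four rational points and odd $q$, and he observed numerically that the degrees of the Hecke fields are typically proportional to $q$. This leads to the following problem.

\begin{que}
Fix an odd characteristic. Are there a constant $c>0$ and Jacobians $J_0(P)$ of arbitrarily large dimension which have a simple factor of dimension at least $c\cdot\dim J_0(P)$?
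\end{que}

Over $\Q$ the analogous question is open. Serre \cite{Se2} proved that the largest dimension of a simple factor tends to infinity with the level. The unconditional lower bounds for prime level in \cite{Ro}, \cite{MS}, \cite{LS} and \cite{BPR} are at most logarithmic. Lipnowski and Schaeffer \cite{LS} almost reach the square root of the genus, assuming Artin's conjecture on primitive roots and heuristics for class numbers. Over function fields, Lam has studied Maeda's conjecture in \cite{La1} and \cite{La2}. He proves in \cite{La1} that, for a fixed characteristic $p$ and a fixed type of punctured curve, only finitely many of the Hecke fields are unramified at $p$ and of bounded degree. This gives no rate of growth.

Here we answer the question affirmatively. For an odd prime $p$, let $k$ be the order of $2$ in $\F_p^\times/\{\pm1\}$, let $p^e$ be the exact power of $p$ dividing $4^k-1$, and put $c_p=k/p^e$. For instance
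\[
c_3=\tfrac13,\quad c_5=\tfrac25,\quad c_7=\tfrac37,\quad c_{11}=\tfrac5{11},\quad c_{13}=\tfrac6{13}.
\]

\begin{thmintr}
Let $q$ be any power of an odd prime $p$. Then there is a monic irreducible cubic $P\in\F_q[T]$ such that the $q$-dimensional abelian variety $J_0(P)$ has a simple factor of dimension at least $c_pq$.
\end{thmintr}

For fixed $p$ this is the largest possible order of magnitude. We do not prove the stronger prediction that $J_0(P)$ is usually simple; see Remark \ref{Limit}.

The theorem comes from a description of the Hecke algebra at $2$ which holds for every irreducible cubic $P$ (Theorem \ref{Param}). Consider the elliptic curve $y^2=P(x)$ and its quadratic twist over $\F_q$. We show that the newforms are in bijection with the non-trivial characters of the two groups of rational points, taken up to inversion. The prime $2$ is unramified in all Hecke fields, and its Frobenius element acts by squaring the characters.

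The idea of bounding Hecke fields from below by congruences modulo $2$ with dihedral forms is due to Lipnowski and Schaeffer \cite{LS}. Two facts make it give an unconditional linear bound here. First, the dihedral congruences account for all newforms. Second, the class group is the group of points of an elliptic curve, so we can prescribe it. We take it to be cyclic of order $q$, and then no conjecture on primitive roots is needed. A related parametrization by torsion points is known when the monodromy at one of the four points is minus a unipotent matrix; see Lam and Litt \cite{LL}. We do not use it.

We end with some applications. For every odd $q$ we find a simple factor of dimension at least $\sqrt q/15$, and for infinitely many primes $q$ one of dimension at least $q^{9/10-\epsilon}$. Independently of $q$ and $P$, fewer than $3\cdot4^d$ newforms have a Hecke field of degree at most $d$. Finally, for almost all isogeny classes of the curve $y^2=P(x)$ over prime fields, $J_0(P)$ has at most $q^{1/2+\epsilon}$ simple factors. Under the Generalized Riemann Hypothesis this improves to $q^\epsilon$.

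\bigskip
\noindent{\bf Notations and conventions}

\medskip
\noindent{\bf General.} Throughout, $q$ is a power of an odd prime $p$ and $A=\F_q[T]$. We fix an irreducible polynomial
\[
P=T^3+p_2T^2+p_1T+p_0\in A .
\]
We put $\pi=1/T$, $F_\infty=\F_q((\pi))$ and $\O=\F_q[[\pi]]$, and we normalize the absolute value by $|T|=q$. The symbol $\delta_{su}$ is the Kronecker delta. Simple factors are taken over $\F_q(T)$ and up to isogeny.

For an odd integer $n\geq1$ we write $\ord_n(2)$ for the order of $2$ in $(\Z/n\Z)^\times$ and $r(n)$ for its order in $(\Z/n\Z)^\times/\{\pm1\}$.

\medskip
\noindent{\bf Cusp forms.} The group $\GL_2(F_\infty)$ acts on $\PP^1(F_\infty)$ by fractional linear transformations. A \emph{ball} is a set of the form $z+\pi^j\O$ or the complement of such a set in $\PP^1(F_\infty)$. For a ball $B$ we write $B^{-1}$ for its image under $z\mapsto1/z$. Let $\Gamma_0(P)\subset\GL_2(A)$ be the group of matrices whose lower left entry is divisible by $P$.

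We denote by $S(P)$ the space of finitely additive $\C$-valued measures on the compact open subsets of $\PP^1(F_\infty)$ which have total mass zero, are $\Gamma_0(P)$-invariant, and vanish on all but finitely many $\Gamma_0(P)$-orbits of balls. Balls correspond to oriented edges of the Bruhat--Tits tree, so $S(P)$ is the usual space of cuspidal harmonic cochains (see \cite{GR}).

\section{Modular symbols of cubic level}

In this section we compute the measures of some balls. The tool is the function field version of Manin symbols, due to Teitelbaum \cite{Te}. We fix $\mu\in S(P)$. Note that $\mu$ is invariant under $z\mapsto \alpha z+a$ for $\alpha\in\F_q^\times$ and $a\in A$.

Sending a matrix with bottom row $(c,d)$ to $c/d$ identifies $\Gamma_0(P)\backslash\GL_2(A)$ with $\PP^1(A/P)$. We may therefore define a function $m$ on $\PP^1(A/P)$ by
\[
m(c/d)=\mu\bigl(\gamma(\pi\O)\bigr),\qquad \gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\GL_2(A).
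\]

\begin{lem}\label{Manin}
The function $m$ has the following properties.
\begin{enumerate}
\item[(i)] $m(\alpha\xi+\beta)=m(\xi)$ for $\alpha\in\F_q^\times$ and $\beta\in\F_q$.
\item[(ii)] $m(\xi)+\sum_{\beta\in\F_q}m\bigl(1/(\xi+\beta)\bigr)=0$.
\item[(iii)] $m(0)=\mu(\pi\O)=0$, and $m$ vanishes on $\PP^1(\F_q)$.
\item[(iv)] If $m=0$, then $\mu=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $\left(\begin{smallmatrix}\alpha&0\\ \beta&1\end{smallmatrix}\right)$ preserves $\pi\O$, which gives (i). The space $\PP^1(F_\infty)$ is the disjoint union of $(\pi\O)^{-1}$ and the balls $\beta+\pi\O$ with $\beta\in\F_q$. Apply to this decomposition a matrix $\gamma$ with $d/c=\xi$. As the total mass is zero, we obtain (ii).

The quotient of the tree by $\GL_2(A)$ is a half-line (Ch.~II, \S1.6 in \cite{Se1}). In terms of balls this says that the balls $T^j\O$ with $j\ge0$ are pairwise inequivalent, and that every ball is equivalent to one of them or to its complement. Further, $T^j\O$ is a disjoint union of $q^{j+1}$ translates of $\pi\O$ by elements of $A$. This proves (iv). It also shows that $q^{j+1}\mu(\pi\O)=\mu(T^j\O)$, which is zero for large $j$. Hence $m(0)=0$. Now (i) shows that $m$ vanishes on $\F_q$, and (ii) with $\xi=\infty$ gives $m(\infty)=0$.
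\end{proof}

For an element $\xi=\xi_2T^2+\xi_1T+\xi_0$ of $A/P$ which is not in $\F_q$ we put
\[
\sigma(\xi)=\xi_1/\xi_2-p_2\in\PP^1(\F_q).
\]
By Lemma \ref{Manin}(i) the value $m(\xi)$ depends only on $w=\sigma(\xi)$. We denote it by $m_w$. For $w\in\F_q$, division of $P$ by $T-w$ gives the identity
\begin{equation}\label{Inverse}
\frac1{T-w}=-\frac{T^2+(w+p_2)T+(w^2+p_2w+p_1)}{P(w)}
\end{equation}
in $A/P$. In particular $\sigma\bigl(1/(T-w)\bigr)=w$, while $\sigma(T)=\infty$.

\begin{lem}\label{Balls}
One has $\sum_{w\in\PP^1(\F_q)}m_w=0$. Moreover, for $w\in\F_q$ and $d\in A$,
\begin{enumerate}
\item[(a)] $\mu\bigl((T-w+\pi\O)^{-1}\bigr)=m_w$;
\item[(b)] $\mu\bigl((d+\O)^{-1}\bigr)=-m_{\sigma(d)}$ if $\deg d\in\{1,2\}$;
\item[(c)] $\mu\bigl((d+T\O)^{-1}\bigr)=m_\infty$ if $\deg d=2$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is Lemma \ref{Manin}(ii) with $\xi=T$. The matrix $\left(\begin{smallmatrix}0&1\\1&d\end{smallmatrix}\right)$ shows that $\mu\bigl((d+\pi\O)^{-1}\bigr)=m(1/d)$ for every $d\in A$. This gives (a). Summing over the polynomials $d+\beta$ and using Lemma \ref{Manin}(ii) we get (b). Finally, $d+T\O$ is the disjoint union of the balls $d+\alpha T+\O$ with $\alpha\in\F_q$. If $\deg d=2$, then $\sigma(d+\alpha T)$ runs through $\F_q$. By (b) the measure in (c) is $-\sum_{w\in\F_q}m_w=m_\infty$.
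\end{proof}

\section{The Hecke algebra in characteristic zero}

We first recall the relation between newforms and simple factors of $J_0(P)$. Then we compute the multiplication table of the Hecke operators of degree one.

\subsection{Newforms and Hecke fields}\label{Newforms}

For the facts recalled here we refer to \cite{Dr}, \cite{Ge2} and \cite{GR}. The dimension of $S(P)$ is the genus of $X_0(P)$, which is $q$. For each prime of $A$ different from $P$ there is a Hecke operator on $S(P)$. The operator attached to $T-s$, for $s\in\F_q$, is given by
\begin{equation}\label{Hecke}
(H_s\mu)(B)=\mu\bigl((T-s)B\bigr)+\sum_{\beta\in\F_q}\mu\Bigl(\frac{B+\beta}{T-s}\Bigr).
\end{equation}
The space $S(P)$ is a direct sum of $q$ common eigenlines with distinct systems of eigenvalues. We call these systems the \emph{newforms} of level $P$. The eigenvalues of a newform $f$ are algebraic integers and generate a number field $K_f$, its \emph{Hecke field}. The absolute Galois group of $\Q$ permutes the newforms.

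The Jacobian $J_0(P)$ has split toric reduction at $\infty$. It is isogenous to a product of abelian varieties $A_f$, one for each Galois orbit, where $A_f$ has dimension $[K_f:\Q]$ and carries an action of an order of $K_f$.

Each $A_f$ is simple. Indeed, its rational $\ell$-adic Tate module is, after extending scalars, a sum of irreducible and pairwise non-isomorphic Galois representations, on each of which $K_f$ acts by scalars. So every abelian subvariety is stable under the Hecke operators. Then $K_f$ acts on the rational character group of its toric reduction, and its dimension is divisible by $[K_f:\Q]$.

\subsection{The multiplication table}

Let $f$ be a newform. We denote the eigenvalue of $H_s$ by $a_s=a_s(f)$, and we put $a_\infty=1$.

\begin{lem}\label{Eigen}
There is an eigenvector $\mu$ for $f$ such that $m_w=a_w$ for all $w\in\PP^1(\F_q)$. In particular $\sum_{w\in\PP^1(\F_q)}a_w=0$.
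\end{lem}

\begin{proof}
Let $\mu\ne0$ be an eigenvector. We apply \eqref{Hecke} to the ball $B=\pi+\pi^2\O=(T+\O)^{-1}$, which has measure $-m_\infty$. The ball $(T-s)B=1+\pi\O$ has measure zero. The ball $B/(T-s)=(T^2+T\O)^{-1}$ has measure $m_\infty$. For $\beta\ne0$ and $w=s+1/\beta$, the ball
\[
\frac{B+\beta}{T-s}=\beta\cdot(\pi+w\pi^2+\pi^3\O)=\beta\cdot(T-w+\pi\O)^{-1}
\]
has measure $m_w$. Hence
\[
-a_sm_\infty=m_\infty+\sum_{w\in\F_q\setminus\{s\}}m_w=-m_s .
\]
If $m_\infty$ were zero, then $\mu$ would be zero by Lemma \ref{Manin}(iii) and (iv). So we can scale $\mu$ to have $m_\infty=1$.
\end{proof}

For $s,u\in\F_q$ consider the rational function
\[
\varphi_{s,u}(v)=v-\frac{P(v)}{(v-s)(v-u)} .
\]
Since $P$ has no root in $\F_q$, it defines a morphism $\PP^1\to\PP^1$ of degree $2$. Its poles are $s$ and $u$, and $\varphi_{s,u}(\infty)=-s-u-p_2$.

The next proposition is a form of Gekeler's computation \cite{Ge1}. Kontsevich states the corresponding table for four rational points in \S0.1 of \cite{Ko}. We give a proof in the form we need.

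\begin{prp}\label{Table}
For every newform and all $s,u\in\F_q$ one has
\[
a_sa_u=q\,\delta_{su}-\sum_{v\in\PP^1(\F_q)}a_{\varphi_{s,u}(v)} .
\]
\end{prp}

\begin{proof}
Put $\varphi=\varphi_{s,u}$ and $h=(T-s)(T-u)$, and take $\mu$ as in Lemma \ref{Eigen}. The ball
\[
B=\frac1{T-u}+\pi^3\O=(T-u+\pi\O)^{-1}
\]
has measure $a_u$. So the left hand side of \eqref{Hecke} is $a_sa_u$. We match the $q+1$ terms on the right hand side with the points $v\in\PP^1(\F_q)$.

\medskip
\noindent{\bf Step 1:} We have $(T-s)B=1+(u-s)\pi+\pi^2\O$. Each ball $\alpha\pi+\pi^2\O$ with $\alpha\in\F_q^\times$ has measure $-1$. As $\mu(\pi\O)=0$, the ball $\pi^2\O$ has measure $q-1$. Therefore
\[
\mu\bigl((T-s)B\bigr)=q\,\delta_{su}-1=q\,\delta_{su}-a_{\varphi(s)} .
\]

\medskip
\noindent{\bf Step 2:} For $\beta=0$ we get the ball $1/h+\pi^4\O=(h+\O)^{-1}$. Since $\sigma(h)=-s-u-p_2$, its measure is $-a_{\varphi(\infty)}$ by Lemma \ref{Balls}(b).

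\medskip
\noindent{\bf Step 3:} For $\beta\ne0$ put $v=s+1/\beta$ and $v'=u-1/\beta$. Then $v$ runs through $\F_q\setminus\{s\}$, and
\[
\frac{B+\beta}{T-s}=\beta\cdot D_v,\qquad\text{where}\quad D_v=\frac{T-v'}{h}+\pi^4\O .
\]
It remains to show that $\mu(D_v)=-a_{\varphi(v)}$.

Suppose first that $v\neq u$. As $v+v'=s+u$, we have $h=(T-v)(T-v')+h(v)$, and $h(v)\ne0$. Hence
\[
\gamma=\begin{pmatrix}T-v'&1\\ h&T-v\end{pmatrix}
\]
lies in $\GL_2(A)$, and
\[
\gamma(z)-\frac{T-v'}h=\frac{h(v)}{h\cdot(hz+T-v)} .
\]
This belongs to $\pi^4\O$ if and only if $|z|\ge1$. Thus $D_v$ is the complement of $\gamma(\pi\O)$, and $\mu(D_v)=-m\bigl(h/(T-v)\bigr)$. By \eqref{Inverse},
\[
\sigma\Bigl(\frac h{T-v}\Bigr)=\sigma\Bigl(T-v'+\frac{h(v)}{T-v}\Bigr)=v-\frac{P(v)}{h(v)}=\varphi(v),
\]
as required.

\medskip
\noindent{\bf Step 4:} Suppose that $v=u$, which happens only if $u\ne s$. Then $v'=s$ and $D_u=1/(T-u)+\pi^4\O$. For $\gamma=\left(\begin{smallmatrix}1&0\\T-u&1\end{smallmatrix}\right)$ the difference
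\[
\gamma(z)-\frac1{T-u}=\frac{-1}{(T-u)\bigl((T-u)z+1\bigr)}
\]
belongs to $\pi^4\O$ if and only if $|z|\ge q^2$. So $D_u$ is the complement of $\gamma(T\O)$. By \eqref{Inverse} there is a polynomial $d$ of degree $2$ which is inverse to $T-u$ modulo $P$. The matrices $\gamma$ and $\left(\begin{smallmatrix}0&1\\1&d\end{smallmatrix}\right)$ have the same class in $\Gamma_0(P)\backslash\GL_2(A)$. Lemma \ref{Balls}(c) now gives
\[
\mu(D_u)=-\mu\bigl((d+T\O)^{-1}\bigr)=-1=-a_{\varphi(u)}.\qedhere
\]
\end{proof}

Let $R\subset\End S(P)$ be the $\Z$-module spanned by the $H_s$ with $s\in\F_q$. We put $H_\infty=1$.

\begin{cor}\label{Ring}
The module $R$ is a ring, and the $H_s$ with $s\in\F_q$ form a $\Z$-basis of it. One has
\[
1=-\sum_{s\in\F_q}H_s,\qquad H_sH_u=q\,\delta_{su}-\sum_{v\in\PP^1(\F_q)}H_{\varphi_{s,u}(v)} .
\]
Further, $R\otimes\Q\cong\prod K_f$, where $f$ runs through representatives of the Galois orbits of newforms.
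\end{cor}

\begin{proof}
The two identities hold on a basis of eigenvectors, so $R$ is a ring. By Lemmas \ref{Manin} and \ref{Balls} the map $\mu\mapsto(m_s)_{s\in\F_q}$ is injective on $S(P)$. By Lemma \ref{Eigen} the $q\times q$ matrix $\bigl(a_s(f)\bigr)$ is therefore invertible. So the $H_s$ are linearly independent, and the $q$ newforms give $q$ distinct ring homomorphisms $R\to\bar\Q$. These are all the homomorphisms, and the correspondence is Galois equivariant. The last assertion follows.
\end{proof}

\section{Reduction of the Hecke algebra modulo 2}

In this section we prove the main results. Modulo $2$, only the branch points of $\varphi_{s,u}$ contribute to the multiplication table. We express them through the group law of an elliptic curve and then write down all characters of $R/2R$.

\subsection{Two elliptic curves}

Fix a non-square $\nu\in\F_q^\times$. For $\kappa\in\{1,\nu\}$ let $E_\kappa$ be the elliptic curve
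\[
\kappa y^2=P(x)
\]
over $\F_q$. We put $G_\kappa=E_\kappa(\F_q)$, $N_\kappa=\#G_\kappa$ and $X_\kappa=x(G_\kappa\setminus\{0\})$, and we set $x(0)=\infty$.

Since $P$ has no root in $\F_q$, both groups have odd order, and $\F_q$ is the disjoint union of $X_1$ and $X_\nu$. In particular
\begin{equation}\label{Count}
\frac{N_1-1}2+\frac{N_\nu-1}2=q .
\end{equation}

\begin{lem}\label{Branch}
Let $s,u\in\F_q$, and let $W$ be the set of $w\in\PP^1(\F_q)$ which have an odd number of preimages in $\PP^1(\F_q)$ under $\varphi_{s,u}$.
\begin{enumerate}
\item[(i)] If $s$ and $u$ lie in different sets $X_\kappa$, then $W$ is empty.
\item[(ii)] If $s=x(C)$ and $u=x(D)$ with $C,D\in G_\kappa\setminus\{0\}$, then $W$ consists of the two distinct points $x(C+D)$ and $x(C-D)$.
\end{enumerate}
\end{lem}

\begin{proof}
The preimage of $\infty$ is $\{s,u\}$. So $\infty\in W$ if and only if $s=u$, which agrees with both statements. For $w\in\F_q$ put
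\[
Q_w(v)=P(v)-(v-s)(v-u)(v-w).
\]
This is a non-zero polynomial of degree at most $2$. The fiber over $w$ is the zero locus in $\PP^1$ of the associated binary quadratic form. It has an odd number of rational points if and only if the form has a double root. This means that $Q_w=\kappa L^2$, with $\kappa\in\{1,\nu\}$ and $L\in\F_q[v]$ of degree at most $1$. Equivalently,
\[
P(v)-\kappa L(v)^2=(v-s)(v-u)(v-w).
\]
Such an identity says exactly that the line $y=L(x)$ meets $E_\kappa$ in three rational points, counted with multiplicity, with $x$-coordinates $s$, $u$ and $w$. Both statements now follow from the chord and tangent description of the group law. The points $x(C+D)$ and $x(C-D)$ are distinct because $G_\kappa$ has odd order.
\end{proof}

For $C\in G_\kappa\setminus\{0\}$ let $[C]$ be the class of $H_{x(C)}$ in $R/2R$. We put $[0]=0$.

\begin{prp}\label{ModTwo}
For $C\in G_\kappa$ and $D\in G_{\kappa'}$ one has
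\[
[C]\cdot[D]=\begin{cases}[C+D]+[C-D]&\text{if }\kappa=\kappa',\\ 0&\text{if }\kappa\ne\kappa'.\end{cases}
\]
\end{prp}

\begin{proof}
If $C$ or $D$ is zero, then both sides vanish. Otherwise put $s=x(C)$ and $u=x(D)$. As $q$ is odd, Corollary \ref{Ring} gives
\[
H_sH_u\equiv\delta_{su}+\sum_{w\in W}H_w\pmod{2R}.
\]
The term $H_\infty=1$ occurs in the sum exactly when $s=u$, and then it cancels $\delta_{su}$. We conclude by Lemma \ref{Branch}.
\end{proof}

\subsection{The parametrization of newforms}

\begin{dfn}
Let $\Xi$ be the disjoint union, over $\kappa\in\{1,\nu\}$, of the sets of pairs $\{\chi,\chi^{-1}\}$ of non-trivial characters $\chi\colon G_\kappa\to\bar\F_2^\times$. For such a character we define an additive map $\psi_\chi\colon R\to\bar\F_2$ by
\[
\psi_\chi(H_s)=\begin{cases}\chi(C)+\chi(C)^{-1}&\text{if }s=x(C)\text{ with }C\in G_\kappa\setminus\{0\},\\ 0&\text{if }s\in\F_q\setminus X_\kappa.\end{cases}
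\]
\end{dfn}

We fix a place of $\bar\Q$ above $2$ and identify its residue field with $\bar\F_2$.

\begin{thm}\label{Param}
For every newform $f$ of level $P$ there is a unique $\{\chi,\chi^{-1}\}\in\Xi$ such that $a_s(f)$ reduces to $\psi_\chi(H_s)$ for all $s\in\F_q$. This defines a bijection between the newforms and $\Xi$.

The prime $2$ is unramified in every Hecke field. The primes above $2$ of the algebra $\prod K_f$ correspond to the orbits of $\chi\mapsto\chi^2$ on $\Xi$. The prime corresponding to a character of order $n$ has residue degree $r(n)$.
\end{thm}

\begin{proof}
We first check that $\psi_\chi$ is a ring homomorphism. The function $g=\chi+\chi^{-1}$ satisfies $g(0)=0$ and
\[
g(C)g(D)=g(C+D)+g(C-D).
\]
So $\psi_\chi$ is multiplicative by Proposition \ref{ModTwo}. As $\chi$ is non-trivial, we also have
\[
\psi_\chi(1)=-\sum_{s\in X_\kappa}\psi_\chi(H_s)=-\sum_{C\in G_\kappa\setminus\{0\}}\chi(C)=1 .
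\]

Next, $\psi_\chi$ determines the element $\{\chi,\chi^{-1}\}$ of $\Xi$. Indeed, the function $s\mapsto\psi_\chi(H_s)$ is non-zero and supported on $X_\kappa$, so it determines $\kappa$ and $\chi+\chi^{-1}$. We have $\chi\ne\chi^{-1}$ because $N_\kappa$ is odd, and the claim follows from the linear independence of characters.

The group $G_\kappa$ has odd order, so it has $N_\kappa$ characters with values in $\bar\F_2^\times$. By \eqref{Count} the set $\Xi$ has $q$ elements. Thus we have found $q$ distinct homomorphisms from the $q$-dimensional $\F_2$-algebra $R/2R$ to $\bar\F_2$. Hence there are no others, and $R/2R$ is \'etale over $\F_2$.

It follows that $R\otimes\Z_2$ is a product of rings of integers of unramified extensions of $\Q_2$. In particular, reduction is a bijection from the homomorphisms $R\to\bar\Q$ to the homomorphisms $R\to\bar\F_2$. The factors of $R\otimes\Z_2$ correspond to the Frobenius orbits of the $\psi_\chi$, and their degrees are the lengths of these orbits. Finally, $\psi_\chi(H_s)^2=\psi_{\chi^2}(H_s)$. So the length of the orbit of $\psi_\chi$ is the least $j\geq1$ with $\chi^{2^j}=\chi^{\pm1}$, which is $r(n)$.
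\end{proof}

Together with Section \ref{Newforms} this gives the following statement.

\begin{cor}\label{Factors}
The simple factors of $J_0(P)$ define a partition of $\Xi$ into subsets stable under $\chi\mapsto\chi^2$, and the dimension of a factor is the cardinality of its subset. If $G_1$ or $G_\nu$ has an element of order $n>1$, then $J_0(P)$ has a simple factor of dimension at least $r(n)$.
\end{cor}

\begin{exa}
Let $q=3$. For $P=T^3-T+1$ we have $(N_1,N_\nu)=(7,1)$, so there is one orbit, of length $r(7)=3$. Proposition \ref{Table} gives $a_0^3+a_0^2-4a_0+1=0$, and this cubic is indeed irreducible modulo $2$.

For $P=T^3+T^2+2$ we have $(N_1,N_\nu)=(3,5)$, so there are two orbits, of lengths $1$ and $2$. Here $a_0^3+3a_0^2-a_0-4=0$. This cubic is irreducible over $\Q$ and factors as $a_0(a_0^2+a_0+1)$ modulo $2$.
\end{exa}

\subsection{Simple factors of linear dimension}

We need the following result of Waterhouse (Theorem 4.1 in \cite{Wa}) and R\"uck \cite{Ru}. If $t$ is an integer prime to $p$ with $|t|\le2\sqrt q$, then there is an elliptic curve over $\F_q$ whose group of rational points is cyclic of order $q+1-t$.

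\begin{lem}\label{Choice}
Let $N$ be an odd integer such that $t=q+1-N$ is prime to $p$ and $|t|\le2\sqrt q$. Let $n>1$ be a divisor of $N$. Then there is a monic irreducible cubic $P$ such that $J_0(P)$ has a simple factor of dimension at least $r(n)$.
\end{lem}

\begin{proof}
Take an elliptic curve whose group of rational points is cyclic of order $N$. As $p$ is odd, it has an equation $y^2=P(x)$ with $P$ monic of degree $3$. It has no rational point of order $2$, so $P$ is irreducible. Now apply Corollary \ref{Factors}.
\end{proof}

\begin{thm}\label{Main}
For every power $q$ of an odd prime $p$ there is a monic irreducible cubic $P\in\F_q[T]$ such that $J_0(P)$ has a simple factor of dimension at least $r(q)\ge c_pq$. One can take any $P$ for which the elliptic curve $y^2=P(x)$ has exactly $q$ rational points.
\end{thm}

\begin{proof}
Apply Lemma \ref{Choice} with $N=n=q$, so that $t=1$. Any curve with $q$ rational points will do, because a finite $p$-group of points of an elliptic curve in characteristic $p$ is cyclic.

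It remains to bound $r(q)$. Write $q=p^j$, and let $k$ and $e$ be as in the introduction. Choose the sign so that $z=\pm2^k$ is congruent to $1$ modulo $p$. Then $p^e$ is the exact power of $p$ dividing $z-1$. As $p$ is odd, $z$ has order $p^{\max(j-e,0)}$ in $(\Z/q\Z)^\times$. This order is odd, so it is also the order of $z$ modulo $\pm1$. Since $k$ divides $r(q)$, we conclude that
\[
r(q)=k\,p^{\max(j-e,0)}\ge c_pq.\qedhere
\]
\end{proof}

\begin{rem}\label{Limit}
If $2$ generates $(\Z/p^2\Z)^\times/\{\pm1\}$, then $c_p=(p-1)/2p$. This is close to the limit of the method, since an orbit in $\Xi$ has at most $(N_\kappa-1)/2\le q/2+\sqrt q$ elements. For $q\ge5$ both curves contribute to $\Xi$, so the prime $2$ alone cannot show that $J_0(P)$ is simple.

It can show that there are at most two simple factors. This is so whenever both $N_\kappa$ are prime and $2$ generates both groups $(\Z/N_\kappa\Z)^\times/\{\pm1\}$, for instance when $q=17$ and $(N_1,N_\nu)=(23,13)$.
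\end{rem}

\section{Applications}

The constant in Theorem \ref{Main} depends on $p$. In Section \ref{Uniform} we give lower bounds which do not. In Section \ref{Number} we use the fact that Theorem \ref{Param} describes all newforms to bound the number of simple factors.

\subsection{Bounds independent of the characteristic}\label{Uniform}

\begin{prp}
For every odd prime power $q$ there is a monic irreducible cubic $P$ such that $J_0(P)$ has a simple factor of dimension at least $\sqrt q/15$.
\end{prp}

\begin{proof}
We may assume that $\sqrt q>15$. Choose $\ell\in\{3,5\}$ different from $p$, and let $n$ be the largest power of $\ell$ with $n\le\sqrt q$. The interval $|q+1-N|\le2\sqrt q$ contains two odd multiples $N$ of $n$ which differ by $2n$. For at least one of them $q+1-N$ is prime to $p$. Since $2$ is a primitive root modulo $n$, we have
\[
r(n)=\frac{\ell-1}{2\ell}\,n\ge \frac n3\ge\frac{\sqrt q}{15}.
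\]
We conclude by Lemma \ref{Choice}.
\end{proof}

For the next result we use a theorem of Heath-Brown \cite{HB}. If $\ell_1<\ell_2<\cdots$ is the sequence of primes, then for every $\eta>0$
\begin{equation}\label{Gaps}
\sum_{\substack{\ell_i\le X\\ \ell_{i+1}-\ell_i\ge\sqrt{\ell_i}}}(\ell_{i+1}-\ell_i)\ll_\eta X^{3/5+\eta}.
\end{equation}

\begin{prp}
Let $\epsilon>0$. For infinitely many primes $q$ there is a monic irreducible cubic $P\in\F_q[T]$ such that $J_0(P)$ has a simple factor of dimension at least $q^{9/10-\epsilon}$.
\end{prp}

\begin{proof}
We may assume that $\epsilon<1/10$. Let $n$ be a large power of $3$ and define $X$ by $n=X^{9/10-\epsilon/2}$. There are $\gg X^{1/10+\epsilon/2}$ odd multiples $N$ of $n$ in $[X,2X]$, and the intervals $[N-\sqrt X,N+\sqrt X]$ around them are disjoint.

Suppose that none of these intervals contains a prime. Then each lies in a gap $(\ell_i,\ell_{i+1})$ with $\ell_i\le2X$ and length at least $2\sqrt X\ge\sqrt{\ell_i}$. These gaps have total length $\gg X^{3/5+\epsilon/2}$, which contradicts \eqref{Gaps} for large $X$.

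So there are such an $N$ and a prime $q$ with $|q-N|\le\sqrt X$. For large $X$ the integer $t=q+1-N$ satisfies $|t|\le2\sqrt q<q$. It is odd, hence non-zero and prime to $q$. Lemma \ref{Choice} gives a simple factor of dimension at least $r(n)=n/3$, and this exceeds $q^{9/10-\epsilon}$ for large $X$.
\end{proof}

\subsection{The number of simple factors}\label{Number}

We begin with a bound which holds for every level.

\begin{prp}
Let $d\ge1$. For every odd $q$ and every monic irreducible cubic $P$, fewer than $3\cdot4^d$ newforms of level $P$ have a Hecke field of degree at most $d$.
\end{prp}

\begin{proof}
By Theorem \ref{Param}, the character attached to such a newform is killed by $2^j-1$ or by $2^j+1$ for some $j$ with $1\le j\le d$. Each group $G_\kappa$ is generated by two elements. So for given $j$ and $\kappa$ there are at most
\[
(2^j-1)^2+(2^j+1)^2-2=2\cdot4^j
\]
such non-trivial characters, and they form at most $4^j$ pairs. The total is at most $2\sum_{j=1}^d4^j<3\cdot4^d$.
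\end{proof}

Write $G_\kappa\cong\Z/b_\kappa\Z\times\Z/b'_\kappa\Z$ with $b_\kappa\mid b'_\kappa$. Let $\tau(N)$ be the number of divisors of $N$.

\begin{lem}\label{Orbits}
The number of simple factors of $J_0(P)$ is at most
\[
\sum_{\kappa\in\{1,\nu\}}\frac{2\,b_\kappa\,\tau(N_\kappa)\,N_\kappa}{\ord_{N_\kappa}(2)} .
\]
\end{lem}

\begin{proof}
By Corollary \ref{Factors} it suffices to count the orbits in $\Xi$. Fix $\kappa$, and let $n$ be a divisor of $N=N_\kappa$. The kernel of $(\Z/N\Z)^\times\to(\Z/n\Z)^\times$ has at most $N/n$ elements, so
\[
r(n)\ge\frac{\ord_n(2)}2\ge\frac{n\cdot\ord_N(2)}{2N}.
\]
The group $G_\kappa$ has at most $b_\kappa n$ characters of order $n$. They give at most $b_\kappa n/r(n)\le2b_\kappa N/\ord_N(2)$ orbits. Now sum over $n$ and $\kappa$.
\end{proof}

Let $\mathcal I(X)$ be the set of pairs $(q,t)$, where $q$ is an odd prime in $[X,2X]$ and $t$ is an odd integer with $|t|\le2\sqrt q$. These pairs index the isogeny classes of the curves $y^2=P(x)$ over such fields. We say that a monic irreducible cubic $P\in\F_q[T]$ \emph{belongs to} $(q,t)$ if $N_1=q+1-t$. In that case $N_\nu=q+1+t$.

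We use two results on the order of $2$. Outside a set of density zero, the odd integers $N$ satisfy $\ord_N(2)\ge N^{1/2}$ (Kurlberg and Pomerance \cite{KP}). Under the Generalized Riemann Hypothesis the same holds with $N^{1-\eta}$ in place of $N^{1/2}$, for every $\eta>0$ (Kurlberg \cite{Ku}).

\begin{thm}
Let $\epsilon>0$. As $X\to\infty$, all but $o(\#\mathcal I(X))$ pairs $(q,t)\in\mathcal I(X)$ have the following property: for every $P$ belonging to $(q,t)$, the Jacobian $J_0(P)$ has at most $q^{1/2+\epsilon}$ simple factors. Under the Generalized Riemann Hypothesis one can replace $q^{1/2+\epsilon}$ by $q^\epsilon$.
\end{thm}

\begin{proof}
Call an odd integer $N$ exceptional if $\ord_N(2)<N^{1/2}$, or if $b^2\mid N$ for some $b>N^{\epsilon/4}$. The exceptional integers have density zero.

Suppose that neither $q+1-t$ nor $q+1+t$ is exceptional. Since $b_\kappa^2\mid N_\kappa$ and $\tau(N)\ll_\epsilon N^{\epsilon/4}$, Lemma \ref{Orbits} bounds the number of simple factors by $O_\epsilon(q^{1/2+\epsilon/2})$. This is at most $q^{1/2+\epsilon}$ for large $X$.

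We count the remaining pairs. For a given $N$, a pair with $q+1-t=N$ or $q+1+t=N$ has $q$ in an interval of length $O(\sqrt X)$ around $N$, and $q$ determines $t$ up to sign. By the Brun--Titchmarsh inequality there are $O(\sqrt X/\log X)$ such pairs. Only $o(X)$ exceptional integers $N$ can occur, so they account for $o(X^{3/2}/\log X)$ pairs. On the other hand $\#\mathcal I(X)\gg X^{3/2}/\log X$. This proves the first assertion.

For the second one, replace $N^{1/2}$ by $N^{1-\epsilon/4}$ in the definition of an exceptional integer. Lemma \ref{Orbits} then gives the bound $O_\epsilon(q^{3\epsilon/4})$.
\end{proof}

\begin{thebibliography}{BPR}

\bibitem[BPR]{BPR} S. Bettin, C. Perret-Gentil and M. Radziwi{\l}{\l}, \emph{A note on the dimension of the largest simple Hecke submodule}, Int. Math. Res. Not. (2021).

\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{Elliptic modules}, Mat. Sb. 94 (1974), 594--627.

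\bibitem[Ge1]{Ge1} E.-U. Gekeler, \emph{Automorphe Formen \"uber $\F_q(T)$ mit kleinem F\"uhrer}, Abh. Math. Sem. Univ. Hamburg 55 (1985), 111--146.

\bibitem[Ge2]{Ge2} E.-U. Gekeler, \emph{\"Uber Drinfeld'sche Modulkurven vom Hecke-Typ}, Compositio Math. 57 (1986), 219--236.

\bibitem[GR]{GR} E.-U. Gekeler and M. Reversat, \emph{Jacobians of Drinfeld modular curves}, J. Reine Angew. Math. 476 (1996), 27--93.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The differences between consecutive primes, V}, Int. Math. Res. Not. (2021).

\bibitem[HM]{HM} H. Hida and Y. Maeda, \emph{Non-abelian base change for totally real fields}, Pacific J. Math., Special Issue (1997), 189--217.

\bibitem[Ko]{Ko} M. Kontsevich, \emph{Notes on motives in finite characteristic}, arXiv:math/0702206.

\bibitem[Ku]{Ku} P. Kurlberg, \emph{On the order of unimodular matrices modulo integers}, Acta Arith. 110 (2003), 141--151.

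\bibitem[KP]{KP} P. Kurlberg and C. Pomerance, \emph{On the periods of the linear congruential and power generators}, Acta Arith. 119 (2005), 149--169.

\bibitem[La1]{La1} Y. H. J. Lam, \emph{Boundedness of trace fields of rank two local systems}, arXiv:2210.13563.

\bibitem[La2]{La2} Y. H. J. Lam, \emph{Motivic local systems on curves and Maeda's conjecture}, arXiv:2211.06120.

\bibitem[LL]{LL} Y. H. J. Lam and D. Litt, \emph{Geometric local systems on the projective line minus four points}, preprint (2023).

\bibitem[LS]{LS} M. Lipnowski and G. J. Schaeffer, \emph{Detecting large simple rational Hecke modules for $\Gamma_0(N)$ via congruences}, arXiv:1610.09690.

\bibitem[MS]{MS} M. R. Murty and K. Sinha, \emph{Effective equidistribution of eigenvalues of Hecke operators}, J. Number Theory 129 (2009), 681--714.

\bibitem[Ro]{Ro} E. Royer, \emph{Facteurs $\Q$-simples de $J_0(N)$ de grande dimension et de grand rang}, Bull. Soc. Math. France 128 (2000), 219--248.

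\bibitem[Ru]{Ru} H.-G. R\"uck, \emph{A note on elliptic curves over finite fields}, Math. Comp. 49 (1987), 301--304.

\bibitem[Se1]{Se1} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Se2]{Se2} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. 10 (1997), 75--102.

\bibitem[Te]{Te} J. T. Teitelbaum, \emph{Modular symbols for $\F_q(T)$}, Duke Math. J. 68 (1992), 271--295.

\bibitem[Wa]{Wa} W. C. Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969), 521--560.

\end{thebibliography}

\end{document}
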